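\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nn}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sc}{h_{\textnormal{c}}}
\newcommand{\ZM}{\textnormal{ZM}}
\newcommand{\qb}{\overline{q}}
\newcommand{\Exp}[1]{\mathrm{e}^{#1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the Ziv--Merhav theorem beyond Markovianity:\\
a short proof by counting windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barnfield, Grondin, Pozzoli and Raqu\'epas proved that, for decoupled sources,
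the limit points of a modified Ziv--Merhav estimator almost surely lie between
the one-sided derivatives of the cross-entropic pressure at the origin. We give
a short, elementary proof of their theorem. It compares the number of parsed
words with the number of windows of a single length that are missing from the
reference string, and estimates the latter by a first moment. The proof uses
only one of their four decoupling and nondegeneracy hypotheses, and it also
covers the unmodified estimator. As a complement, we show that both estimators
are strongly consistent without any regularity of the pressure.
\end{abstract}

\section{Introduction}

Given samples $x$ and $y$ from two independent stationary sources $\P$ and $\Q$
over a finite alphabet~$\cA$, one would like to estimate the cross entropy
\[
  \Sc(\Q|\P) \coloneqq \lim_{n\to\infty} -\frac1n \sum_{a\in\cA^n}\Q[a]\ln\P[a]
\]
without knowing either law. Ziv and Merhav~\cite{ZM93} cut $y_1^N$ greedily into
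words copied from~$x_1^N$ and showed that, for Markov sources, the number of
words grows like $\Sc(\Q|\P)N/\ln N$. Barnfield, Grondin, Pozzoli and
Raqu\'epas extended this result to a class of decoupled measures
in~\cite{BGPR-I}. To reach a wider class, they introduced in~\cite{BGPR-II} a
modified estimator~$Q_N$. The central result there,
\cite[Theorem~2.6]{BGPR-II}, places the limit points of $Q_N$ between the left
and right derivatives at~$0$ of a convex function~$\qb$, the cross-entropic
pressure.

Their proof studies the probabilities of the parsed words. Since the cuts are
random, it needs a priori bounds on the word lengths, joint exponential
estimates for many words at once, and union bounds over the possible positions
of the cuts. The shorter account for hidden-Markov processes
in~\cite{BGPR-ISIT} has the same structure. We know of no other proof.

The proof given here never considers the probability of a parsed word. We slide
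a window of one deterministic length, of order $\ln N$, along~$y$, and count the
positions at which its content cannot be found in~$x_1^N$. This count bounds the
number of words from both sides, and its expectation involves a single window.
The dependence between different parts of~$y$ therefore plays no role.

The tools have clear antecedents. Comparing a greedy parsing with blocks of
logarithmic length, few of which lack a match, is the idea behind Wyner and
Ziv's analysis of sliding-window compression~\cite{WZ94}. A related comparison,
with auxiliary parsings of variable length, is used in~\cite{ZM93,BGPR-I}.
Estimates on waiting times go back to~\cite{WZ89,Ko98}; they were extended to
decoupled measures in~\cite{CDEJR23} and expressed in terms of the pressure
in~\cite{CR23}. We need only a weak form of these estimates, which we prove by
the disjointness argument familiar from Kac's lemma~\cite{Ka47}. Our
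contribution is the observation that these simple tools suffice.

Section~\ref{sec:setting} gives the definitions and the statement.
Section~\ref{sec:proof} contains the entire proof and relies on no outside
result. Section~\ref{sec:consistency}, which is not needed for the main theorem,
uses the same windows to prove convergence of the estimators. Examples are
listed in Section~\ref{sec:examples}.

\section{Setting and main result}
\label{sec:setting}

Let $T$ be the left shift on $\cA^\nn$ and let $\P$ and $\Q$ be $T$-invariant
probability measures. We write $x_i^j$ for the string $x_i\dotsc x_j$, $|a|$ for
the length of a string~$a$, and $[a]$ for the set of sequences beginning
with~$a$. Put $\supp\P_n\coloneqq\{a\in\cA^n:\P[a]>0\}$. The inclusion
$\supp\Q\subseteq\supp\P$ means that $\P[a]>0$ whenever $\Q[a]>0$. ``Almost
surely'' refers to $(x,y)$ sampled from $\P\otimes\Q$.

\begin{definition}
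The \emph{modified Ziv--Merhav parsing} of $y_1^N$ with respect to $x_1^N$
repeatedly removes, from the part of $y_1^N$ not yet parsed, the shortest prefix
that does not appear in~$x_1^N$; if there is none, it removes all that is left.
The \emph{original Ziv--Merhav parsing} instead removes the longest nonempty
prefix that appears in~$x_1^N$; if there is none, it removes one letter. With
$c_N$ and $c_N^{\ZM}$ the respective numbers of words, the estimators are
\[
  Q_N(y,x)\coloneqq\frac{c_N\ln N}{N-c_N}
  \qquad\text{and}\qquad
  Q_N^{\ZM}(y,x)\coloneqq\frac{c_N^{\ZM}\ln N}{N},
\]
where $Q_N=\infty$ if $c_N=N$.
\end{definition}

The decoupling conditions of~\cite{BGPR-II}, which come from~\cite{CJPS19}, are
as follows. Each asks for an integer $\tau\geq0$ and a nonnegative sequence
$k_n=o(n)$ such that the stated property holds for all $n,m\in\nn$,
$a\in\supp\P_n$ and $b\in\supp\P_m$.
\begin{description}
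  \item[SLD] (\emph{selective lower decoupling}) There is a string $\xi$ with
  $0\leq|\xi|\leq\tau$ and $\P[a\xi b]\geq\Exp{-k_n}\P[a]\P[b]$.
  \item[UD] (\emph{upper decoupling}) Every string $\xi$ with $|\xi|=\tau$
  satisfies $\P[a\xi b]\leq\Exp{k_n}\P[a]\P[b]$.
\end{description}
Passing to running maxima, we may take $(k_n)$ nondecreasing.

Assume that $\supp\Q\subseteq\supp\P$. The \emph{cross-entropic pressure} is
\[
  \qb(\alpha)\coloneqq\limsup_{\ell\to\infty}\frac{q_\ell(\alpha)}{\ell},
  \qquad\text{where}\qquad
  q_\ell(\alpha)\coloneqq\ln\sum_{a\in\supp\P_\ell}\Q[a]\,\P[a]^{-\alpha}.
\]
Each $q_\ell$ is convex, nondecreasing and zero at the origin. Hence
$\qb(\alpha)/\alpha$ is nonnegative and monotone on each side of the origin, and
the derivatives $D_\pm\qb(0)\coloneqq\lim_{\alpha\to0^\pm}\qb(\alpha)/\alpha$
exist in $[0,\infty]$.

\begin{theorem}
\label{thm:main}
If $\P$ satisfies SLD and $\supp\Q\subseteq\supp\P$, then, almost surely,
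\[
  D_-\qb(0)\leq\liminf_{N\to\infty}Q_N(y,x)
  \leq\limsup_{N\to\infty}Q_N(y,x)\leq D_+\qb(0).
\]
The same holds for $Q_N^{\ZM}$.
\end{theorem}

\begin{remark}
Theorem~2.6 of~\cite{BGPR-II} is the assertion about $Q_N$ under three further
hypotheses: UD for~$\P$, UD for~$\Q$, and the nondegeneracy condition
$\qb(-1)<0$. It is thus contained in Theorem~\ref{thm:main}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

For $N,\ell\in\nn$, the \emph{windows} of length~$\ell$ are the strings
$y_{j+1}^{j+\ell}$ with $0\leq j<N$; the last few extend past~$y_N$. A string is
\emph{absent} if it does not appear in~$x_1^N$. Let
\[
  M_{N,\ell}\coloneqq\#\{0\leq j<N: y_{j+1}^{j+\ell}\text{ is absent}\}.
\]
The proof has two ingredients.
\begin{enumerate}
  \item[I.] \emph{If nearly all windows are absent, there are at least about
  $N/\ell$ words. If very few are absent, there are at most about $N/\ell$
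  words.}
  \item[II.] \emph{A string $a$ first appears in $x$ at a time of order
  $1/\P[a]$.}
\end{enumerate}
We then take $\ell\approx s^{-1}\ln N$. Ingredient~II puts us in the first case
of Ingredient~I when $s<D_-\qb(0)$, and in the second when $s>D_+\qb(0)$.

\subsection{Ingredient I: words and windows}

Let $c$ denote either $c_N$ or $c_N^{\ZM}$. By definition, both parsings have
the following properties:
\begin{enumerate}
  \item[(a)] each word, with its last letter deleted, appears in $x_1^N$;
  \item[(b)] each word but the last, extended by the next letter of~$y$, is
  absent.
\end{enumerate}

\begin{lemma}
\label{lem:count}
For all $x$, $y$, $N$ and $\ell$,
\[
  \frac{M_{N,\ell}}{\ell}\leq c\leq\frac N\ell+M_{N,\ell}+1.
\]
\end{lemma}

\begin{proof}
By~(a), an absent window must reach the last letter of the word in which it
starts. There are $c$ last letters and each lies in at most $\ell$ windows, so
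$M_{N,\ell}\leq\ell c$.

At most $N/\ell$ words have length $\ell$ or more. By~(b), every shorter word,
except possibly the last word, starts an absent window. This gives the upper
bound.
\end{proof}

\subsection{Ingredient II: waiting for one string}

Let $R(a,x)\coloneqq\inf\{n\in\nn: a\text{ appears in }x_1^n\}$, with
$\inf\emptyset=\infty$.

\begin{lemma}
\label{lem:wait}
Suppose that $\P$ satisfies SLD, and put
$C_\ell\coloneqq(\tau+1)(\ell+\tau)\Exp{k_\ell}=\Exp{o(\ell)}$. For all
$a\in\supp\P_\ell$ and all real $t>0$,
\[
  \P\{x:R(a,x)\leq t\}\leq t\,\P[a]
  \qquad\text{and}\qquad
  \P\{x:R(a,x)>t\}\leq\frac{C_\ell}{t\,\P[a]}.
\]
\end{lemma}

\begin{proof}
The first inequality is a union bound over the position of~$a$. The second is
trivial for $t<1$, so let $n\coloneqq\lfloor t\rfloor\geq1$ and
$p\coloneqq\P\{R(a,\cdot)>t\}$. Thus $p$ is the total probability of the strings
$b\in\supp\P_n$ that do not contain~$a$. For each of them, SLD gives $\xi_b$
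with $\P[a\xi_bb]\geq\Exp{-k_\ell}\P[a]\P[b]$. For some
$g\in\{0,\dotsc,\tau\}$, those $b$ with $|\xi_b|=g$ have total probability at
least $p/(\tau+1)$. With $m\coloneqq\ell+g$, their cylinders $[a\xi_bb]$ are
disjoint subsets of
\[
  E\coloneqq\{x: x_1^\ell=a\text{ and $a$ does not appear in }x_{m+1}^{m+n}\}.
\]
Therefore $\P(E)\geq\Exp{-k_\ell}\P[a]\,p/(\tau+1)$.

If $x\in E$ and $m\leq j\leq n$, then $x_{j+1}^{j+\ell}$ lies within
$x_{m+1}^{m+n}$, so $T^jx\notin E$. Hence the sets $T^{-j}E$, for $j$ a multiple
of $m$ in $[0,t]$, are pairwise disjoint. There are more than $t/m$ of them, so
$\P(E)\leq m/t\leq(\ell+\tau)/t$. Comparing the two bounds on $\P(E)$ proves the
lemma.
\end{proof}

\subsection{Conclusion}

Write $R_\ell(y,x)\coloneqq R(y_1^\ell,x)$, so that the window
$y_{j+1}^{j+\ell}$ is absent exactly when $R_\ell(T^jy,x)>N$. For fixed $s>0$
and large $N$, we use the window length
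\begin{equation}
\label{eq:length}
  \ell_N\coloneqq\lfloor s^{-1}\ln N\rfloor,
  \qquad\text{for which}\qquad
  \Exp{s\ell_N}\leq N<\Exp{s(\ell_N+1)}.
\end{equation}

\begin{lemma}
\label{lem:rare}
If the events $B_\ell$ satisfy $\sum_\ell\ell\,(\P\otimes\Q)(B_\ell)<\infty$,
then, almost surely,
\[
  \#\{0\leq j<N:(x,T^jy)\in B_{\ell_N}\}=o(N/\ell_N).
\]
\end{lemma}

\begin{proof}
Let $Z_\ell$ count the integers $0\leq j<\Exp{s(\ell+1)}$ with
$(x,T^jy)\in B_\ell$. As $\Q$ is shift invariant, the mean of $Z_\ell$ is at
most $2\Exp{s(\ell+1)}(\P\otimes\Q)(B_\ell)$. So
$\sum_\ell\ell\Exp{-s\ell}Z_\ell$ has finite mean, and
$Z_\ell=o(\Exp{s\ell}/\ell)$ almost surely. Now use~\eqref{eq:length}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A probability is at most its own $\alpha$-th power when $\alpha\in(0,1]$. We may
therefore raise the right-hand sides in Lemma~\ref{lem:wait} to the
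power~$\alpha$. Averaging over $a=y_1^\ell$ under $\Q$ gives
\begin{equation}
\label{eq:tails}
  (\P\otimes\Q)\{R_\ell\leq t\}\leq t^\alpha\Exp{q_\ell(-\alpha)}
  \qquad\text{and}\qquad
  (\P\otimes\Q)\{R_\ell>t\}\leq(C_\ell/t)^\alpha\Exp{q_\ell(\alpha)}.
\end{equation}

\emph{Lower bound.} Let $0<s<D_-\qb(0)$ and choose $\alpha\in(0,1]$ with
$\qb(-\alpha)<-\alpha s$. By~\eqref{eq:tails}, the probability of
$B_\ell\coloneqq\{R_\ell\leq\Exp{s(\ell+1)}\}$ decays exponentially in~$\ell$.
If the window at $j$ is not absent, then $(x,T^jy)\in B_{\ell_N}$
by~\eqref{eq:length}. Lemma~\ref{lem:rare} thus gives $M_{N,\ell_N}=N-o(N)$, and
Lemma~\ref{lem:count} gives $c\geq(1-o(1))N/\ell_N$, almost surely.

\emph{Upper bound.} Let $D_+\qb(0)<s<\infty$ and choose $\alpha\in(0,1]$ with
$\qb(\alpha)<\alpha s$. By~\eqref{eq:tails}, the probability of
$B_\ell\coloneqq\{R_\ell>\Exp{s\ell}\}$ decays exponentially in~$\ell$. If the
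window at $j$ is absent, then $(x,T^jy)\in B_{\ell_N}$ by~\eqref{eq:length}.
Lemma~\ref{lem:rare} thus gives $M_{N,\ell_N}=o(N/\ell_N)$, and
Lemma~\ref{lem:count} gives $c\leq(1+o(1))N/\ell_N$, almost surely.

Since $\ln N/\ell_N\to s$, letting $s$ range over the rationals shows that,
almost surely, every limit point of $c\ln N/N$ lies in
$[D_-\qb(0),D_+\qb(0)]$. (If $D_-\qb(0)=0$ or $D_+\qb(0)=\infty$, the
corresponding bound is trivial.) This is the claim for $Q_N^{\ZM}$. The claim
for $Q_N$ follows, because $Q_N\geq c_N\ln N/N$ and because $c_N=o(N)$ when
$D_+\qb(0)<\infty$.
\end{proof}

\begin{remark}
Condition SLD was used only to obtain Lemma~\ref{lem:wait} with
$C_\ell=\Exp{o(\ell)}$. The proof is unchanged if $\tau$ is replaced by a gap
$\tau_n=\Exp{o(n)}$ depending on $n=|a|$; compare~\cite[Remark~2.4]{BGPR-II}.
\end{remark}

\section{A complement: strong consistency}
\label{sec:consistency}

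When $\qb$ has a corner at the origin, Theorem~\ref{thm:main} does not give
convergence. In~\cite[\S5]{BGPR-II}, convergence is reduced to a rigidity
problem for the Shannon--McMillan--Breiman theorem, which is solved there in
special cases; see also~\cite{Gr26} for the case $\P=\Q$. Counting windows lets
us bypass that problem.

Put $f(a)\coloneqq-\ln\P[a]$. In this section only, we use Birkhoff's theorem
and the following published consequence of the gapped subadditive ergodic
theorem~\cite[\S III]{Ra23}. \emph{If $\P$ satisfies UD and
$\supp\Q\subseteq\supp\P$, then $f(y_1^n)/n$ converges $\Q$-almost surely to a
shift-invariant function $h(y)\in[0,\infty]$, whose integral against $\Q$ is
$\Sc(\Q|\P)$.}

\begin{theorem}
\label{thm:consistency}
If $\P$ satisfies SLD and UD and $\supp\Q\subseteq\supp\P$, then $Q_N(y,x)$ and
$Q_N^{\ZM}(y,x)$ converge almost surely to~$h(y)$. In particular, if $\Q$ is
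ergodic, both converge almost surely to $\Sc(\Q|\P)$.
\end{theorem}

\begin{proof}
Fix $s>0$ and define $\ell_N$ by~\eqref{eq:length}. Below, $C_\ell$ is as in
Lemma~\ref{lem:wait}, while $\tau$ and $k_\ell$ come from UD. We begin with
three standard facts.

First, apply Lemma~\ref{lem:wait} at fixed $y$ with $t=\ell^{-2}/\P[y_1^\ell]$
and with $t=\ell^2C_\ell/\P[y_1^\ell]$. The Borel--Cantelli lemma gives
$\ln R_\ell=f(y_1^\ell)+o(\ell)$, and hence, as in~\cite{Ko98,CDEJR23},
\begin{equation}
\label{eq:R-limit}
  \ell^{-1}\ln R_\ell(y,x)\to h(y)\qquad\text{almost surely}.
\end{equation}

Second, if uniformly bounded measurable functions $g_\ell(x,y)$ converge almost
surely to a shift-invariant function $g(y)$, then
\begin{equation}
\label{eq:maker}
  \frac1N\sum_{j=0}^{N-1}g_{\ell_N}(x,T^jy)\to g(y)\qquad\text{almost surely}.
\end{equation}
Indeed, by Birkhoff's theorem for $\mathrm{id}\times T$, the limit superior of
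the error is at most the conditional expectation of
$\sup_{\ell\geq m}|g_\ell-g|$ given the invariant sets, which decreases to $0$
as $m\to\infty$. This is Maker's argument~\cite{Ma40}, applied to match lengths
in~\cite{KASW98}.

Third, suppose that a string $v$ with $\P[v]>0$ contains disjoint substrings
$u_1,\dotsc,u_r$ of length at most~$\ell$, with at least $\tau$ letters between
successive ones. Deleting letters at either end of a string cannot lower its
probability, so repeated use of UD gives
\begin{equation}
\label{eq:super}
  f(v)\geq\sum_{i=1}^r\bigl(f(u_i)-k_\ell\bigr).
\end{equation}

\emph{Lower bound.} By~\eqref{eq:R-limit}, the functions
$g_\ell=\one\{h>s\}\one\{R_\ell>\Exp{s(\ell+1)}\}$ converge to $\one\{h>s\}$.
Almost surely on $\{h>s\}$, \eqref{eq:maker} then gives $M_{N,\ell_N}/N\to1$,
and Lemma~\ref{lem:count} gives $\liminf c\ln N/N\geq s$.

\emph{Upper bound.} We work almost surely on $\{h<s\}$. For $\ell=\ell_N$, let
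$v_j\coloneqq y_{j+1}^{j+\ell}$, and let $J$ be the set of $0\leq j<N$ for which
$v_j$ is absent.

\emph{Step 1: absent windows contribute little to the sum of the $f(v_j)$.}
Apply~\eqref{eq:super} with $v=y_1^{N+\ell}$ to the windows in each residue
class of $j$ modulo $\ell+\tau$, and add the results:
\[
  \sum_{j=0}^{N-1}f(v_j)\leq(\ell+\tau)f(y_1^{N+\ell})+Nk_\ell=(h+o(1))N\ell.
\]
On the other hand, by~\eqref{eq:R-limit}, the functions
$g_\ell=\one\{h<s\}\one\{R_\ell\leq\Exp{s\ell}\}\min\{f(y_1^\ell)/\ell,s\}$
converge to $h\one\{h<s\}$. So~\eqref{eq:maker} gives
$\sum_{j\notin J}f(v_j)\geq(h-o(1))N\ell$. Subtracting,
\begin{equation}
\label{eq:small}
  \sum_{j\in J}f(v_j)=o(N\ell).
\end{equation}

\emph{Step 2: absent strings are unlikely.} At most $\ell\Exp{s\ell/3}$
nonempty strings $u$ have $|u|\leq\ell$ and $f(u)\leq s\ell/3$. By
Lemma~\ref{lem:wait}, the probability that one of them has
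$R(u,x)>\Exp{s\ell}$ is at most $\ell C_\ell\Exp{-s\ell/3}$, which is summable
in~$\ell$. Hence, for $N$ large, every absent string $u$ with $|u|\leq\ell$
satisfies $f(u)-k_\ell\geq s\ell/3-k_\ell\geq s\ell/4$.

\emph{Step 3: counting.} Let $t_1<\dots<t_c$ be the starting positions of the
words, and let $\nu_j$ be the number of them in $\{j+1,\dotsc,j+\ell\}$. If
$\nu_j\geq2$, then $v_j$ contains $\nu_j-1$ consecutive strings of the form
$y_{t_i}^{t_{i+1}}$. These are absent by~(b), so $j\in J$. Keeping every
$(\tau+2)$-th one leaves at least $(\nu_j-1)/(\tau+2)$ strings, with at least
$\tau$ letters between successive ones. By~\eqref{eq:super} and Step~2, for $N$
large and all~$j$,
\[
  \nu_j\leq1+\frac{4(\tau+2)}{s\ell}\,f(v_j)\,\one\{j\in J\}.
\]
Each $t_i\geq\ell$ is counted by exactly $\ell$ of the numbers
$\nu_0,\dotsc,\nu_{N-1}$. Summing over $j$ and using~\eqref{eq:small}, we get
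$\ell(c-\ell)\leq\sum_j\nu_j\leq N+o(N)$. Thus $\limsup c\ln N/N\leq s$.

Letting $s$ range over the positive rationals shows that $c\ln N/N\to h(y)$
almost surely. The passage to $Q_N$ is as in the proof of
Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}
\label{sec:examples}

Conditions SLD and UD hold for irreducible hidden-Markov measures with finitely
many hidden states, for measures generated by irreducible quantum instruments,
and for $\psi$-mixing measures; see~\cite[\S6]{BGPR-II} and the references
there. If $\P$ belongs to one of these families, Theorem~\ref{thm:consistency}
shows that both estimators are strongly consistent for every ergodic $\Q$ with
$\supp\Q\subseteq\supp\P$. This recovers the consistency of $Q_N$ for pairs of
hidden-Markov measures obtained in~\cite{BGPR-II}. It also gives the
corresponding statement for the original Ziv--Merhav estimator, which was noted
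as unavailable in~\cite{BGPR-ISIT}.

\end{document}
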